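\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eqdef}{\stackrel{\mathrm{def.}}{=}}
\newcommand{\bDelta}{{\boldsymbol{\Delta}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sieg}{\mathrm{Sieg}}
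\newcommand{\Dual}{\mathrm{Dual}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\sint}{{\textstyle\int}}

\begin{document}

\title[DSZ quantization in a discontinuous gauge]{The DSZ quantization of abelian gauge theory in a discontinuous gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC. Primary: 53C05. Secondary: 53C80, 55N25.}
\keywords{Abelian gauge theory, electromagnetic duality, Siegel bundles, local coefficients}

\begin{abstract}
Lazaroiu and Shahbazi showed that the field strengths which obey the Dirac-Schwinger-Zwanziger (DSZ) condition are precisely the curvatures of connections on Siegel bundles, and that the connections with a given curvature form a torsor over the flat ones. We give a short proof of the whole theorem from one identity between singular cochains. In a discontinuous gauge, all Siegel bundles with a given duality structure become the same set with the same group action. The identity matches the smooth structures with connection on this set with the solutions of a linear equation, whose solvability is the DSZ condition. The proof uses no classification of bundles, characteristic classes or \v{C}ech cocycles. The classification of Siegel bundles follows as a corollary.
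\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In the duality covariant form of abelian gauge theory, the electric and magnetic field strengths on a manifold $M$ combine into a closed two-form $\cV$ with values in a flat symplectic vector bundle $\cS$. The Dirac-Schwinger-Zwanziger (DSZ) condition asks that the class of $\cV$ come from the cohomology of a flat bundle of lattices $\cL\subset\cS$. When $\cL$ has monodromy, principal torus bundles cannot carry the corresponding gauge potentials. Lazaroiu and Shahbazi \cite{LS} replaced them by \emph{Siegel bundles}, whose structure group $G=A\rtimes\Gamma$ is the semidirect product of a torus and a discrete duality group, and applied these to supergravity in \cite{LS2}. Their main result \cite[Theorem 3.11]{LS} is an exact sequence of groupoids, with three assertions. The curvature of a connection on a Siegel bundle obeys the DSZ condition; every field strength which obeys it is such a curvature; and the bundles with connection which realize it form a torsor over the flat ones.

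The proof in \cite{LS} refers the first assertion to a companion work, which we have not been able to consult. It then appeals to a classification of Siegel bundles, adapted from Baraglia's classification of affine torus bundles \cite{B1,B2}. Another route is to twist a proof of the classical theorem of Weil and Kostant \cite{Weil,Kostant} for circle bundles. The usual proofs use \v{C}ech or Deligne cohomology (see \cite[Section 2.2]{Brylinski}, \cite[Section 2.1]{Kim}, and \cite{GS} for twisted Deligne cohomology). For Siegel bundles, one must convert non-abelian transition functions into cocycles of an abelian sheaf, pass through the \v{C}ech-de Rham complex in both directions, and check that isomorphisms correspond to coboundaries. Other proofs for circle bundles reconstruct the bundle from its holonomy \cite[Appendix B]{DJNV} or use descent for stacks \cite{LM}.

The proof given here replaces these steps by one identity. Let $Q\to M$ be the $\Gamma$-covering of frames of $\cL$. Choosing one point in each fiber of a Siegel bundle $P$, \emph{with no regard for continuity}, gives an equivariant bijection $(\pi,\varphi)\colon P\to Q\times A$. Write $I$ for integration of forms over simplices, taken modulo the lattice. A connection $\cA$ then determines a singular one-cochain $h$ on $Q$ through:
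\[
I\cA=\pi^\ast h+\delta\varphi\, .
\]
Applying $\delta$ gives $\delta h=I\cV$, and solvability of this equation is the DSZ condition. Conversely, for any solution $h$ the same identity dictates a smooth structure and a connection on the set $Q\times A$. The total space and the action of $G$ exist from the outset, so there is no cocycle condition to arrange and no action of $\Gamma$ to lift. Finally, the torsor property says that two solutions of a linear equation differ by a solution of the homogeneous one.

Several ingredients are borrowed. The equation $\delta h=I\cV$ defines the differential characters of Cheeger and Simons \cite{CS}, and our identity is a cochain version of their formula for the pull-back of a character to the total space. The closest earlier argument is that of Hopkins and Singer \cite[Section 2.3]{HS}, developed in \cite{LM}, which presents a circle bundle through the local trivializations of a differential cocycle. Our ``local potentials'' are these trivializations reduced modulo the lattice, and Lemma \ref{lemma:smooth} is the familiar description of characters of lowest degree. Putting a new smooth structure on a set-theoretic product is a standard device for extensions of Lie groups \cite{TW}. Our contribution is the use of the discontinuous map $\varphi$, which turns the comparison of two groupoids into a bijection between two sets. Both directions of the theorem, the isomorphisms and the twisting by $\Gamma$ are then read off from the same formula.

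Section \ref{sec:setup} collects the definitions and expresses the DSZ condition through cochains. Section \ref{sec:gauge} establishes the identity and its converse. Section \ref{sec:DSZ} deduces the theorem and, as a by-product, the two results on which its original proof relied.

\subsection*{Notations and conventions}
Manifolds are smooth, Hausdorff and paracompact, and $M$ is connected, of any dimension. Simplices and paths are smooth. A cochain is an \emph{arbitrary} function of simplices; in particular, a zero-cochain need not be continuous. For a \emph{type} $\frt=(t_1,\dots,t_n)$, that is, positive integers with $t_1|t_2|\cdots|t_n$, we set:
\begin{gather*}
\fa\eqdef\R^{2n}\, ,\qquad \Lambda\eqdef\Z^n\oplus t_1\Z\oplus\dots\oplus t_n\Z\, ,\qquad A\eqdef\fa/\Lambda\, ,\\
\Gamma\eqdef\Sp_\frt(2n,\Z)=\{\gamma\in\Sp(2n,\R)\mid\gamma\Lambda=\Lambda\}\, ,\qquad G\eqdef\Aff_\frt=A\rtimes\Gamma\, .
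\end{gather*}
The product in $G$ is $(a,\gamma)(a',\gamma')=(a+\gamma a',\gamma\gamma')$, and $r_g$ denotes the right action of $g$. We identify the Lie algebra of $G$ with $\fa$ so that the exponential map has kernel $\Lambda$. The factors of $2\pi$ in \cite{LS} are absorbed by a constant rescaling of field strengths and connections.

\section{Integral field strengths and Siegel bundles}
\label{sec:setup}

\subsection{Integral duality structures}

\begin{definition}
An \emph{integral duality structure} $\bDelta=(\cS,\omega,\cD,\cL)$ on $M$ consists of a symplectic vector bundle $(\cS,\omega)$, a flat symplectic connection $\cD$ and a parallel bundle $\cL\subset\cS$ of full lattices on which $\omega$ takes integer values. A \emph{field strength} is a $\dd_\cD$-closed form $\cV\in\Omega^2(M,\cS)$. It is \emph{integral} (it obeys the DSZ condition) if its class lies in the image of $H^2(M,\cL)\to H^2_\cD(M,\cS)$.
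\end{definition}

By the elementary divisor theorem, the fibers of $\bDelta$ are isomorphic to $(\fa,\Lambda)$, with its standard symplectic form, for a unique type $\frt$. These isomorphisms form a principal $\Gamma$-bundle $Q\to M$. Giving $Q$ is equivalent to giving $\bDelta$, since $\cS=Q\times_\Gamma\fa$ and $\cL=Q\times_\Gamma\Lambda$. A function, form or cochain $\eta$ with values in a $\Gamma$-module is \emph{equivariant} if $r_\gamma^\ast\eta=\gamma^{-1}\eta$ for all $\gamma\in\Gamma$. We view $\cS$-valued forms on $M$ as equivariant $\fa$-valued forms on $Q$, so that $\dd_\cD$ becomes $\dd$.

\subsection{Siegel bundles and realizations}

A \emph{Siegel bundle} is a principal $G$-bundle $P\to M$. The adjoint action of $(a,\gamma)$ on $\fa$ is $\gamma$. Hence the adjoint bundle of $P$ underlies the integral duality structure $\bDelta(P)$ whose frame bundle is $P/A$. A connection $\cA\in\Omega^1(P,\fa)$ on $P$ is the same as an equivariant connection on the principal $A$-bundle $\pi\colon P\to P/A$. Its curvature is the field strength $\cV_\cA$ defined by $\dd\cA=\pi^\ast\cV_\cA$.

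\begin{definition}
Let $\cV$ be a field strength for $\bDelta$. A \emph{realization} of $(\bDelta,\cV)$ is a Siegel bundle with connection $(P,\cA)$ together with an isomorphism $\bDelta(P)\simeq\bDelta$ which takes $\cV_\cA$ to $\cV$. This isomorphism identifies $P/A$ with $Q$, and we record it through the projection $\pi\colon P\to Q$. Realizations form a groupoid $\Real(\bDelta,\cV)$, whose morphisms are the isomorphisms of principal $G$-bundles which preserve $\cA$ and $\pi$.
\end{definition}

Realizations $X=(P,\cA,\pi)$ of $(\bDelta,\cV)$ and $X'=(P',\cA',\pi')$ of $(\bDelta,\cV')$ have a \emph{sum} $X+X'$, which realizes $(\bDelta,\cV+\cV')$ and generalizes the tensor product of line bundles. It is the quotient of $P\times_QP'$ by the antidiagonal action of $A$, with the action $[p,p'](a,\gamma)=[p(a,\gamma),p'\gamma]$ and the connection induced by $\cA+\cA'$.

\subsection{The DSZ condition in terms of cochains}

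For a $\Gamma$-module $B$, let $(C^\ast(B),\delta)$ be the complex of equivariant $B$-valued singular cochains on $Q$. We use the standard description of the groups which enter the DSZ condition. \emph{The complex $C^\ast(B)$ computes the cohomology of $M$ with coefficients in the local system $Q\times_\Gamma B$, naturally in $B$. For $B=\fa$, the de Rham isomorphism with $H^\ast_\cD(M,\cS)$ is induced by integration over simplices, $\eta\mapsto\int\eta$.} See \cite[Section 3.H]{Hatcher} and \cite[Chapter III]{Bredon}.

For an $\fa$-valued form $\eta$ on any manifold, define an $A$-valued cochain by:
\[
I\eta\eqdef\sint\eta\ \bmod\Lambda\, .
\]
Stokes' theorem gives $\delta I\eta=I\dd\eta$.

\begin{lemma}
\label{lemma:DSZ}
A field strength $\cV$ is integral if and only if the following equation has a solution $h\in C^1(A)$:
\begin{equation}
\label{eq:flux}
\delta h=I\cV\, .
\end{equation}
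\end{lemma}

\begin{proof}
Integrality means that $\int\cV-\delta b$ takes values in $\Lambda$ for some $b\in C^1(\fa)$, that is, that $h=b\bmod\Lambda$ solves \eqref{eq:flux}. Every $h\in C^1(A)$ is the reduction of some $b\in C^1(\fa)$, because $\Gamma$ acts freely on the simplices of $Q$.
\end{proof}

\begin{lemma}
\label{lemma:smooth}
Let $N$ be a manifold, $f\colon N\to A$ any map and $\beta\in\Omega^1(N,\fa)$. Then $\delta f=I\beta$ if and only if $f$ is smooth and $\dd f=\beta$. In particular, $I$ is injective on one-forms.
\end{lemma}

\begin{proof}
If $\delta f=I\beta$, then in a convex chart around any point $x$ we have:
\[
f(y)=f(x)+\int_0^1\beta_{x+t(y-x)}(y-x)\,\dd t\ \bmod\Lambda\, .
\]
This is smooth in $y$, with differential $\beta_x$ at $y=x$. The converse is the fundamental theorem of calculus. For the last claim, take $f=0$.
\end{proof}

\section{Connections in a discontinuous gauge}
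\label{sec:gauge}

Fix an integral duality structure $\bDelta$ with frame bundle $Q$, and a field strength $\cV$.

\subsection{The transport cochain of a connection}

\begin{definition}
A \emph{phase} on a Siegel bundle $P$ is a map $\varphi\colon P\to A$, not necessarily continuous, such that:
\[
\varphi(p(a,\gamma))=\gamma^{-1}(\varphi(p)+a)\, ,\qquad\forall\, p\in P\, ,\quad\forall\,(a,\gamma)\in G\, .
\]
\end{definition}

\noindent Phases always exist: choose a point $p_m$ in each fiber of $P\to M$ and set $\varphi(p_m(a,\gamma))\eqdef\gamma^{-1}a$.

\begin{prop}
\label{prop:transport}
Let $(P,\cA,\pi)$ be a realization of $(\bDelta,\cV)$ and $\varphi$ a phase on $P$. There is a unique $h\in C^1(A)$, called the \emph{transport cochain}, such that:
\begin{equation}
\label{eq:key}
I\cA=\pi^\ast h+\delta\varphi\, .
\end{equation}
It solves \eqref{eq:flux}.
\end{prop}

\begin{proof}
An $A$-bundle over a simplex is trivial, so every simplex of $Q$ lifts to $P$ and $\pi^\ast$ is injective on cochains. Two lifts of a path differ by a smooth map $a\colon[0,1]\to A$. Passing from one to the other adds $a(1)-a(0)$ both to $I\cA$ and to $\delta\varphi$. Hence $I\cA-\delta\varphi=\pi^\ast h$ for a unique $h$, which is equivariant because $\cA$ and $\varphi$ are. Applying $\delta$ gives $\pi^\ast\delta h=I\dd\cA=\pi^\ast I\cV$.
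\end{proof}

\subsection{The smooth structure defined by a cochain}

\begin{prop}
\label{prop:converse}
Every solution $h\in C^1(A)$ of \eqref{eq:flux} is the transport cochain of a realization of $(\bDelta,\cV)$ with a phase. This realization is unique up to a unique phase-preserving isomorphism.
\end{prop}

\begin{proof}
For any realization with a phase, $(\pi,\varphi)$ is a $G$-equivariant bijection onto the set:
\[
P\eqdef Q\times A\, ,\qquad (q,x)(a,\gamma)\eqdef(q\gamma,\gamma^{-1}(x+a))\, ,
\]
on which $\pi$ and $\varphi$ become the two projections. We must therefore show that this $G$-set carries exactly one smooth structure and connection which make it a realization satisfying \eqref{eq:key}.

\smallskip\noindent\emph{The smooth structure.} A \emph{local potential} on an open set $U\subset Q$ is a pair consisting of a form $\alpha\in\Omega^1(U,\fa)$ and an arbitrary map $f\colon U\to A$ such that:
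\[
\dd\alpha=\cV\, ,\qquad I\alpha=h+\delta f\, .
\]
One exists on every coordinate ball: the Poincar\'e lemma provides $\alpha$, and $I\alpha-h$ is a cocycle by \eqref{eq:flux}, hence a coboundary. Two local potentials satisfy $\delta(f'-f)=I(\alpha'-\alpha)$ on their common domain, so $f'-f$ is smooth by Lemma \ref{lemma:smooth}. Thus the $A$-equivariant bijections:
\begin{equation}
\label{eq:chart}
(\pi,\varphi-\pi^\ast f)\colon\pi^{-1}(U)\to U\times A
\end{equation}
are smoothly compatible, and they make $\pi$ a smooth principal $A$-bundle.

Since $h$ and $\cV$ are equivariant, $(\gamma r_\gamma^\ast\alpha,\gamma r_\gamma^\ast f)$ is a local potential whenever $(\alpha,f)$ is. Hence $\gamma r_\gamma^\ast(\varphi-\pi^\ast f)=\varphi-\pi^\ast(\gamma r_\gamma^\ast f)$ is smooth, which shows that $r_\gamma$ is smooth. So $G$ acts smoothly on $P$, and freely and transitively on the fibers of the submersion $P\to M$. That is, $P$ is a Siegel bundle.

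\smallskip\noindent\emph{The connection.} Over $U$, the $A$-connection $\cA\eqdef\pi^\ast\alpha+\dd(\varphi-\pi^\ast f)$ satisfies $\dd\cA=\pi^\ast\cV$ and:
\[
I\cA=\pi^\ast(h+\delta f)+\delta(\varphi-\pi^\ast f)=\pi^\ast h+\delta\varphi\, .
\]
The right hand side is equivariant and does not involve $(\alpha,f)$. As $I$ is injective on one-forms, the local forms $\cA$ agree on overlaps and define an equivariant connection on $P$. The cochain $I\cA-\pi^\ast h-\delta\varphi$ vanishes on paths lying over a single $U$. It is a cocycle by \eqref{eq:flux}, so it is additive under subdivision of paths and therefore vanishes on all paths. This proves \eqref{eq:key}.

\smallskip\noindent\emph{Uniqueness.} Take any structure of a realization on $P$ which satisfies \eqref{eq:key}, and a smooth local section $s$ of $\pi$. Pulling back \eqref{eq:key} by $s$ shows that $(s^\ast\cA,s^\ast\varphi)$ is a local potential, and its chart \eqref{eq:chart} is the trivialization defined by $s$. So the smooth structure is the one constructed above, and \eqref{eq:key} determines $\cA$.
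\end{proof}

\begin{cor}
\label{cor:iso}
Let $X,X'$ be realizations of $(\bDelta,\cV)$ with phases $\varphi,\varphi'$ and transport cochains $h,h'$. The relation $\varphi'\circ F=\varphi+\pi^\ast u$ gives a bijection between the isomorphisms $F\colon X\to X'$ and the solutions $u\in C^0(A)$ of $\delta u=h-h'$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:converse}, $F\mapsto\varphi'\circ F$ is a bijection onto the set of phases on $X$ with transport cochain $h'$. The phases on $X$ are the maps $\varphi+\pi^\ast u$ with $u\in C^0(A)$, and by \eqref{eq:key} such a phase has transport cochain $h-\delta u$.
\end{proof}

\section{DSZ quantization}
\label{sec:DSZ}

\subsection{The curvature sequence}

As in \cite{LS}, $\Sieg^c(M)$ denotes the groupoid of Siegel bundles with connection and $\Sieg^c(M)_0$ its full subgroupoid of flat objects, while $\Dual^c_\Z(M)$ denotes the groupoid of pairs $(\bDelta,\cV)$ with $\cV$ integral. All types are allowed. Morphisms are the structure-preserving isomorphisms which cover the identity of $M$.

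\begin{thm}[{\cite[Theorem 3.11]{LS}}]
\label{thm:main}
The assignment $\curv(P,\cA)\eqdef(\bDelta(P),\cV_\cA)$ gives a short exact sequence of groupoids:
\[
1\to\Sieg^c(M)_0\longrightarrow\Sieg^c(M)\xrightarrow{\ \curv\ }\Dual^c_\Z(M)\to1\, ,
\]
whose fibers are torsors over the flat objects. Precisely:
\begin{enumerate}
\item[(a)] The curvature $\cV_\cA$ is always integral, and $\curv$ is a functor. Its kernel, the full preimage of the objects $(\bDelta,0)$, is $\Sieg^c(M)_0$.
\item[(b)] Every object $(\bDelta,\cV)$ of $\Dual^c_\Z(M)$ has a realization.
\item[(c)] For every realization $X$ of $(\bDelta,\cV)$, the functor $Y\mapsto X+Y$ is an equivalence from $\Real(\bDelta,0)$ to $\Real(\bDelta,\cV)$. The isomorphism classes in $\Real(\bDelta,0)$ form the group $H^1(M,(\cS/\cL)_\disc)$, which acts freely and transitively on the isomorphism classes in $\Real(\bDelta,\cV)$.
\end{enumerate}
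\end{thm}

\noindent Here $(\cS/\cL)_\disc$ is the local system $Q\times_\Gamma A$, with $A$ taken discrete.

\begin{proof}
(a) Integrality follows from Proposition \ref{prop:transport} and Lemma \ref{lemma:DSZ}. An isomorphism $(P,\cA)\to(P',\cA')$ induces an isomorphism $P/A\to P'/A$ which matches the curvatures, so $\curv$ is a functor. Its kernel consists of the flat objects by definition.

(b) This follows from Lemma \ref{lemma:DSZ} and Proposition \ref{prop:converse}.

(c) By Section \ref{sec:gauge}, the isomorphism classes in $\Real(\bDelta,\cV)$ are the solutions of \eqref{eq:flux} modulo $\delta C^0(A)$. For $\cV=0$ this quotient is $H^1(M,(\cS/\cL)_\disc)$. Phases on $X$ and $Y$ add to a phase on $X+Y$, and then \eqref{eq:key} shows that the transport cochains add. The solutions of \eqref{eq:flux} form a coset of the group of cocycles, so the action on isomorphism classes is free and transitive. In particular, $Y\mapsto X+Y$ is essentially surjective. In the description of Corollary \ref{cor:iso} it acts on morphisms by $u\mapsto u$, so it is also fully faithful.
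\end{proof}

\begin{remark}
The action of the flat objects is left implicit in \cite{LS}. Part (c) is stated over a fixed $\bDelta$ because two Siegel bundles can be added only after their duality structures have been identified. If the identification is forgotten, the isomorphism classes of pairs $(P,\cA)$ with $\curv(P,\cA)\simeq(\bDelta,\cV)$ are the orbits of the automorphism group of $(\bDelta,\cV)$ on the torsor in (c).
\end{remark}

\subsection{The twisted Chern class}

The proof of Theorem \ref{thm:main} is complete. We now recover the classification of Siegel bundles \cite[Theorem 3.10]{LS} and the formula for the class of the curvature, which were the inputs of the original proof.

Let $P$ be a Siegel bundle \emph{over} $\bDelta$, meaning that it comes with an isomorphism $\bDelta(P)\simeq\bDelta$. Choose a connection $\cA$, a phase and a lift $b\in C^1(\fa)$ of the transport cochain $h$. By \eqref{eq:flux}, we obtain a cocycle:
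\[
z\eqdef\sint\cV_\cA-\delta b\in C^2(\Lambda)\, .
\]

\begin{cor}
The class $c(P)\eqdef[z]\in H^2(M,\cL)$ is independent of the choices and maps to $[\cV_\cA]\in H^2_\cD(M,\cS)$. It gives a bijection between the isomorphism classes of Siegel bundles over $\bDelta$ and $H^2(M,\cL)$. Hence Siegel bundles are classified by the isomorphism classes of pairs $(\bDelta,c)$.
\end{cor}

\begin{proof}
Changing the lift changes $z$ by an element of $\delta C^1(\Lambda)$. Changing the phase allows us to change $b$ by a coboundary, which leaves $z$ fixed. Replacing $\cA$ by $\cA+\pi^\ast\beta$ adds $\dd\beta$ to $\cV_\cA$ and $\int\beta$ to $b$, which also leaves $z$ fixed. The definition of $z$ shows that $c(P)$ maps to $[\cV_\cA]$.

By de Rham's theorem, any cocycle in $C^2(\Lambda)$ has the form $\int\cV-\delta b$ with $\cV$ closed. Applying Proposition \ref{prop:converse} to $b\bmod\Lambda$ proves surjectivity. If $c(P)=c(P')$, we can change $\cA$ so that the two curvatures agree, and then change the lift $b$ so that $z=z'$. Now $b'-b$ is a cocycle, so $b'-b=\int\beta+\delta v$ with $\beta$ closed and $v\in C^0(\fa)$. Corollary \ref{cor:iso} gives $(P,\cA+\pi^\ast\beta)\simeq(P',\cA')$.
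\end{proof}

\begin{remark}
Up to the sign convention, $c(P)$ is the twisted Chern class of \cite{B1,LS}. To see this, take equivariant smooth sections $s_i$ of $\pi$ over a good cover of $M$. Choose equivariant $\fa$-valued lifts $f_i$ of $s_i^\ast\varphi$, and smooth equivariant lifts $g_{ij}$ of the transition functions $s_j^\ast\varphi-s_i^\ast\varphi$. The cochains $k_i=\int s_i^\ast\cA-b-\delta f_i$ and $l_{ij}=g_{ij}-f_j+f_i$ take values in $\Lambda$ and satisfy:
\[
\delta k_i=z\, ,\qquad\delta l_{ij}=k_j-k_i\, ,\qquad l_{ij}+l_{jm}-l_{im}=g_{ij}+g_{jm}-g_{im}\, .
\]
These relations identify $[z]$ with the class of the \v{C}ech cocycle on the right, which is the definition used there.
\end{remark}

\end{document}
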